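\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\AVR}{\mathrm{AVR}}
\newcommand{\secC}{\mathrm{sec}^{\mathbb{C}}}
\newcommand{\dv}{\,d\mathrm{vol}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Volume growth via convex hypersurfaces]{Volume growth under non-negative complex sectional curvature via convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C20, 53C21, 53E20.}
\keywords{volume growth, non-negative curvature, Ricci flow, convex hypersurface}

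\begin{abstract}
Chan and Lee recently proved that if a complete manifold has non-negative complex sectional curvature and its scalar curvature decays quadratically on average, then its universal cover is diffeomorphic to Euclidean space and has Euclidean volume growth. We give a short proof in which only closed manifolds are evolved. We run the Ricci flow on a convex hypersurface of even dimension and read off the volume bound from the Harnack inequality and the Chern--Gauss--Bonnet formula. The decay is needed only along one sequence of radii, and the resulting bound is explicit.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a complete connected Riemannian manifold, and write $\Vol_g(x,r)$ for the volume of the ball $B_g(x,r)$. This note concerns the relation between the two scale-invariant quantities
\[
k_g(x,r):=r^2\fint_{B_g(x,r)}\scal(g)\dv_g,\qquad
\AVR(g):=\lim_{r\to+\infty}\frac{\Vol_g(x,r)}{\omega_nr^n}.
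\]
For non-compact K\"ahler manifolds with quasi-positive bisectional curvature, results of Ni, Ni--Tam and Liu show that $k_g$ is bounded exactly when $\AVR(g)>0$; see \cite[Theorem 1.1]{CL} for the statement and references. For Riemannian manifolds with $\mathrm{sec}\geq0$, Petrunin's integral estimate \cite{Pet} bounds $k_g$ whenever $\AVR(g)>0$. The converse for metrics on $\R^3$ is due to Chan, Lee and Li \cite{CLL}; see also Hu \cite{Hu}.

We write $\secC\geq-\e$ if $\Rm(v,w,\bar v,\bar w)\geq-\e$ for every unitary pair $v,w$ of complexified tangent vectors. This implies $\mathrm{sec}\geq-\e$, and the condition $\secC\geq0$ is preserved by Riemannian products. Under this condition Chan and Lee obtained the converse in every dimension.

\begin{thm}[{\cite[Theorem 1.2]{CL}}]\label{thm:CL}
Suppose $(M^n,g)$ is complete, $\secC\geq0$, and $\sup_{r>0}k_g(x_0,r)<+\infty$ for some $x_0\in M$. Then the universal cover $(\tilde M,\tilde g)$ is diffeomorphic to $\R^n$ and $\AVR(\tilde g)>0$.
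\end{thm}

Our purpose is to give a simpler proof. It yields the following slightly stronger statement.

\begin{thm}\label{thm:main}
Suppose $(M^n,g)$ is a complete manifold such that
\begin{enumerate}
\item[(i)] $\secC\geq0$;
\item[(ii)] $\Lambda:=\liminf_{r\to+\infty}k_g(x_0,r)<+\infty$ for some $x_0\in M$.
\end{enumerate}
Then the universal cover $(\tilde M,\tilde g)$ is diffeomorphic to $\R^n$, and
\[
\AVR(\tilde g)\geq e^{-C(1+\Lambda)},
\]
where $C$ depends only on $n$.
\end{thm}

The proof in \cite{CL} shows, by weighted estimates on the approximating flows of Cabezas-Rivas and Wilking \cite{CW}, that the Ricci flow on $\tilde M$ is immortal. A second round of weighted estimates gives $|\Rm|\leq C/t$. The holonomy classification, the strong maximum principle and the injectivity radius estimate of Gromoll and Meyer then give the volume bound.

We work instead at one scale at a time. After multiplying by a Euclidean factor and rescaling, we may assume that $n$ is even and that the scale is $1$. If $f$ is a smoothed Busemann function on $\tilde M$, a suitable level set
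\[
\Sigma=\{f(x)+y^2=s\}\subset\tilde M\times\R
\]
is a closed, almost convex hypersurface with $\chi(\Sigma)=2$. Its diameter and average scalar curvature are bounded, and its volume is comparable to that of the unit ball of $\tilde M$. On a closed manifold with $\secC\geq0$, the total scalar curvature does not increase under the Ricci flow. Hence the flow keeps half of the volume for a definite time, and the Harnack inequality turns the average curvature bound into a pointwise one. By the Chern--Gauss--Bonnet formula, a manifold with bounded curvature and $\chi\neq0$ cannot have small volume. No flow on a non-compact manifold, space-time weight, holonomy argument or estimate of Petrunin is invoked.

Besides textbook material, we use four published results, each stated where it is needed. They are the splitting theorem of \cite{CW} and Brendle's Harnack inequality \cite{Bre}, both also used in \cite{CL}, the smoothing of Greene and Wu \cite{GW73,GW79}, and the short-time existence theorem of Bamler, Cabezas-Rivas and Wilking \cite{BCW}. The last of these assumes a lower volume bound. We use it only qualitatively, and its constants do not enter the final estimate. No result of \cite{CL} is used.

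Several ideas come from earlier work. The reduction in Section~\ref{sec:reduction} follows the outline of \cite[Section 2]{CL}. Following volume and total scalar curvature along the flow and then applying the Harnack inequality is, in weighted form, the mechanism of \cite{CL}; the Harnack inequality is used similarly on closed K\"ahler manifolds in \cite{CCZ}. Flowing closed hypersurfaces of $M\times\R$ built from the Busemann function, and bounding their lifespan through the volume, goes back to \cite{CW}. The Greene--Wu smoothing was applied to convex hypersurfaces in \cite{AKP}, and the Gauss--Bonnet theorem on level surfaces is central to the three-dimensional arguments of \cite{CLL,Hu}. What we add is a choice of hypersurface with controlled \emph{total} scalar curvature, which makes localization unnecessary, and the use of its Euler characteristic to exclude collapse in all dimensions.

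Throughout, $C$ and $c$ denote positive constants that depend only on the dimension and may change from line to line.

\section{Reduction to Euclidean topology}\label{sec:reduction}

We first record how $k$ behaves under coverings and products. Part (i) below is a form of the covering lemma of Kapovitch and Wilking \cite{KW}.

\begin{lma}\label{lma:k}
Let $(M^n,g)$ be complete with $\Ric\geq0$, and let $x_0\in M$ and $r>0$.
\begin{enumerate}
\item[(i)] If $\tilde x_0\in\tilde M$ lies over $x_0$, then $k_{\tilde g}(\tilde x_0,r)\leq3^nk_g(x_0,r)$.
\item[(ii)] If $(M,g)=(M_1,g_1)\times(M_2,g_2)$, $x_0=(x_1,x_2)$ and $k_i(r):=k_{g_i}(x_i,r)$, then
\[
2^{-n}(k_1+k_2)(r/2)\leq k_g(x_0,r)\leq2^n(k_1+k_2)(r).
\]
\end{enumerate}
\end{lma}

\begin{proof}
(i) Let $N(x,r)$ be the number of preimages of $x$ in $B_{\tilde g}(\tilde x_0,r)$. It vanishes unless $x\in B_g(x_0,r)$. Any two points $x,x'\in B_g(x_0,r)$ are joined by a path of length less than $2r$, and lifting this path shows that $N(x,r)\leq N(x',3r)$. So $m:=\max_xN(x,r)$ satisfies
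\[
\int_{B_{\tilde g}(\tilde x_0,r)}\scal(\tilde g)\leq m\int_{B_g(x_0,r)}\scal(g)
\]
and $m\Vol_g(x_0,r)\leq\Vol_{\tilde g}(\tilde x_0,3r)\leq3^n\Vol_{\tilde g}(\tilde x_0,r)$. These two inequalities give (i).

(ii) The average of $\scal(g)$ over $P_r:=B_{g_1}(x_1,r)\times B_{g_2}(x_2,r)$ equals $r^{-2}(k_1+k_2)(r)$. Now use $P_{r/2}\subset B_g(x_0,r)\subset P_r$ and $\Vol(P_r)\leq2^n\Vol(P_{r/2})$.
\end{proof}

\begin{prop}\label{prop:top}
Under the assumptions of Theorem~\ref{thm:main}, $\tilde M$ is diffeomorphic to $\R^n$.
\end{prop}

\begin{proof}
By \cite[Theorem 1.2]{CW}, a complete, non-compact, simply connected manifold with $\secC\geq0$ is an isometric product $S\times E$, where $S$ is closed and $E$ is diffeomorphic to a Euclidean space. If $\tilde M$ is compact, the same holds with $E$ a point. Applying Lemma~\ref{lma:k} to $\tilde M=S\times E$, we get for all large $r$
\[
\frac{r^2}{4}\fint_S\scal(S)\leq6^nk_g(x_0,r).
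\]
The right side is bounded along a sequence $r\to+\infty$, so $\scal(S)\equiv0$. Since $\mathrm{sec}\geq0$, $S$ is flat. Being closed and simply connected, it is a point.
\end{proof}

\section{Compact approximation by convex hypersurfaces}\label{sec:hyper}

In this section $(M^n,g)$ is complete and non-compact with $\secC\geq0$. We fix $p\in M$ and write $\rho:=d_g(p,\cdot)$ and $B_r:=B_g(p,r)$.

\subsection{The Busemann function}
Let
\[
b(x):=\sup_\gamma\lim_{s\to+\infty}\big(s-d_g(x,\gamma(s))\big),
\]
where $\gamma$ runs over the rays from $p$. This function is $1$-Lipschitz, vanishes at $p$, and is convex by \cite{CG}. The next lemma is well known; see \cite{Dre}.

\begin{lma}\label{lma:buse}
We have $b(x)/\rho(x)\to1$ as $x\to\infty$.
\end{lma}

\begin{proof}
Let $x_i\to\infty$. After passing to a subsequence, minimizing geodesics from $p$ to $x_i$ converge to a ray $\gamma$, with which they make angles $\theta_i\to0$ at $p$. Toponogov's theorem gives $d_g(x_i,\gamma(s))^2\leq s^2+\rho(x_i)^2-2s\rho(x_i)\cos\theta_i$. Letting $s\to+\infty$, we find $\rho(x_i)\cos\theta_i\leq b(x_i)\leq\rho(x_i)$.
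\end{proof}

By the Riemannian convolution of Greene and Wu (\cite[Theorem 2]{GW73}, \cite[Section 2]{GW79}), a convex $1$-Lipschitz function can be approximated on any compact set as follows. For every $\e>0$ there is a smooth function $f$ near that set which is $\e$-close to the given function and satisfies $|\nabla f|\leq1+\e$ and $\nabla^2f\geq-\e g$. For each integer $j\geq20$ we may therefore fix a smooth function $f_j$ near $\overline B_j$ with
\begin{equation}\label{eqn:GW}
|f_j-b|\leq j^{-2},\qquad|\nabla f_j|\leq1+j^{-2},\qquad\nabla^2f_j\geq-j^{-2}g .
\end{equation}

\subsection{The hypersurfaces}
By Lemma~\ref{lma:buse}, assumption \eqref{eqn:scale} below holds once $g$ has been scaled down sufficiently.

\begin{prop}\label{prop:hyper}
Suppose that $M$ is contractible, $n\geq4$ is even, and
\begin{equation}\label{eqn:scale}
b\geq0.95\,\rho\quad\text{on }\{\rho\geq1/2\}.
\end{equation}
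Put $V:=\Vol_g(B_5)$ and $L:=1+\fint_{B_5}\scal(g)\dv_g$. Then for all large $j$ there is a closed connected manifold $(\Sigma_j^n,h_j)$ such that
\begin{enumerate}
\item[(i)] $\chi(\Sigma_j)=2$;
\item[(ii)] $\secC(h_j)\geq-\e_j$, where $\e_j\to0$;
\item[(iii)] $\diam(h_j)\leq C$ and $\Vol(h_j)\geq cV$;
\item[(iv)] $\Vol(h_j)\leq CLV$ and $\int_{\Sigma_j}\scal(h_j)\dv_{h_j}\leq CLV$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eqn:GW} and \eqref{eqn:scale}, we have $|f_j|\leq0.51$ on $\overline B_{1/2}$, and $0.95\rho-0.01\leq f_j\leq\rho+0.01$ on the rest of $\overline B_j$. Let $\gamma$ be a unit speed minimizing geodesic from $p$ to a point $x$ with $r:=\rho(x)\in[\frac12,j]$. Since $(f_j\circ\gamma)''\geq-j^{-2}$,
\begin{equation}\label{eqn:radial}
\langle\nabla f_j,\gamma'(r)\rangle\geq\frac{f_j(x)-f_j(p)}{r}-\frac{r}{2j^2}\geq0.95-\frac4{j^2}-\frac1{2j}\geq0.9 .
\end{equation}

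On $(M\times\R,\bar g:=g+dy^2)$ consider
\[
F_j(x,y):=f_j(x)+y^2,\qquad u:=F_{20},\qquad\Sigma_{j,s}:=\{F_j=s\},\quad s\in[1,2].
\]
These level sets are compact and lie in $U:=B_3\times(-2,2)$, where $|\nabla F_j|\leq5$ and $|\nabla u|\leq5$. We have
\begin{equation}\label{eqn:transverse}
\langle\nabla F_j,\nabla u\rangle=\langle\nabla f_j,\nabla f_{20}\rangle+4y^2\geq\tfrac12\quad\text{on }\{1\leq F_j\leq2\}.
\end{equation}
Indeed, where $\rho\geq\frac12$, both $\nabla f_j$ and $\nabla f_{20}$ have length at most $1.01$ and satisfy \eqref{eqn:radial} for the same $\gamma$. Their inner product is thus at least $0.9^2-(1.01^2-0.9^2)>\frac12$. Where $\rho\leq\frac12$, we have $4y^2\geq4(1-0.51)>1.01^2+\frac12$. In particular $|\nabla F_j|\geq\frac1{10}$ on $\Sigma_{j,s}$, which is therefore a smooth closed hypersurface.

To make it convex we use a small conformal change. Let
\[
\bar g_j:=e^{2\delta_ju}\bar g,\qquad\delta_j:=2j^{-2},
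\]
and let $h_{j,s}$ be the metric induced on $\Sigma_{j,s}$ by $\bar g_j$. Because $u$ does not depend on $j$, the metrics $\bar g_j$ converge smoothly to $\bar g$ on $\overline U$. From now on $j$ is large. In particular $\frac12\bar g\leq\bar g_j\leq2\bar g$ on $U$, so lengths and volumes may be estimated using $\bar g$. Gradients and Hessians always refer to $g$ or $\bar g$.

\begin{claim}\label{claim:shape}
For every $s\in[1,2]$, $(\Sigma_{j,s},h_{j,s})$ is connected and satisfies (i) and (iii).
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:shape}]
The hypersurface is the union of the graphs $y=\pm\sqrt{s-f_j}$ over $K:=\{f_j\leq s\}$, so it is homeomorphic to the double of $K$. Note that $B_{1/2}\subset K\subset B_3$. The set $K':=\{f_j\leq0.9j\}$ is a compact subset of $B_j$ containing $B_{j/2}$. By \eqref{eqn:radial}, $f_j$ has no critical value in $[1,0.9j]$, so the inclusion $K\subset K'$ is a homotopy equivalence. Since $M$ is contractible, $\overline B_3$ contracts inside $B_{j/2}$ for large $j$, so this inclusion is also null-homotopic. Hence $K$ is contractible. As $\partial K$ is closed and odd-dimensional, $\chi(\Sigma_{j,s})=2\chi(K)-\chi(\partial K)=2$.

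The projection $\Sigma_{j,s}\to K$ is onto and does not increase $\bar g$-lengths. Thus the $\bar g$-volume of $\Sigma_{j,s}$ is at least $\Vol_g(B_{1/2})\geq10^{-n}V$.

Finally, let $\gamma$ be a unit speed minimizing geodesic from $p$ to a point of $K$. We have $|f_j\circ\gamma|\leq0.51$ up to time $\frac12$, and afterwards $f_j\circ\gamma$ increases by \eqref{eqn:radial}. So $\gamma$ stays in $K$ and lifts to either graph. The height $\sqrt{s-f_j\circ\gamma}\in[0,2]$ has speed at most $1$ up to time $\frac12$ and is monotone afterwards. The lift therefore has $\bar g$-length at most $3+\frac12+2<6$. The two graphs meet, so $\Sigma_{j,s}$ is connected with intrinsic $\bar g$-diameter at most $24$.
\end{proof}

On $B_5$ define
\[
H:=\nabla^2f_j+g\geq0,\qquad W:=1+\scal(g)+\sigma_1(H)+\sigma_2(H)\geq1,
\]
where $\sigma_i$ is the $i$-th elementary symmetric function of the eigenvalues. We also regard $W$ as a function on $U$.

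\begin{claim}\label{claim:gauss}
Property (ii) holds for $h_{j,s}$ with $\e_j$ independent of $s$, and $\scal(h_{j,s})\leq CW$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:gauss}]
The second fundamental form of $\Sigma_{j,s}$ in $\bar g_j$, for the outward normal, is the restriction to $T\Sigma_{j,s}$ of
\[
A=\frac{e^{\delta_ju}}{|\nabla F_j|}\Big(\nabla^2f_j+2dy^2+\delta_j\langle\nabla F_j,\nabla u\rangle\,\bar g\Big).
\]
By \eqref{eqn:transverse} we have $j^{-2}\leq\delta_j\langle\nabla F_j,\nabla u\rangle\leq1$. Together with \eqref{eqn:GW}, this gives
\begin{equation}\label{eqn:A}
0\leq A\leq C(H+dy^2).
\end{equation}
For complex tangent vectors $v,w$, the Gauss equation reads
\[
\Rm_{h_{j,s}}(v,w,\bar v,\bar w)=\Rm_{\bar g_j}(v,w,\bar v,\bar w)+A(v,\bar v)A(w,\bar w)-|A(v,\bar w)|^2 .
\]
The contribution of $A$ is non-negative by the Cauchy--Schwarz inequality. Since $\secC(\bar g)\geq0$ and $\bar g_j\to\bar g$, this proves (ii).

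Now trace the Gauss equation. As $\mathrm{sec}(\bar g)\geq0$, the ambient term is at most $\scal(g)+1$ for large $j$. By \eqref{eqn:A} and the min-max principle, the $i$-th largest principal curvature is at most $C$ times the $i$-th largest eigenvalue of $H+dy^2$. Since $\sigma_2(H+dy^2)=\sigma_2(H)+\sigma_1(H)$, we obtain $\scal(h_{j,s})\leq CW$.
\end{proof}

\begin{claim}\label{claim:int}
We have $\int_{B_3}W\dv_g\leq CLV$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:int}]
Write $f=f_j$. Let $\psi_r$ be the $1$-Lipschitz function of $\rho$ that equals $1$ on $B_r$ and $0$ outside $B_{r+1}$. Since $\sigma_1(H)=\Delta f+n\geq0$,
\[
\int_{B_4}\sigma_1(H)\leq\int\psi_4(\Delta f+n)=\int\big(n\psi_4-\langle\nabla\psi_4,\nabla f\rangle\big)\leq CV.
\]
The vector field $X:=(\Delta f)\nabla f-\nabla_{\nabla f}\nabla f$ satisfies $|X|\leq C(1+\sigma_1(H))$, because $H\geq0$. The Bochner formula gives
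\[
2\sigma_2(\nabla^2f)=(\Delta f)^2-|\nabla^2f|^2=\mathrm{div}X+\Ric(\nabla f,\nabla f).
\]
Moreover $0\leq\sigma_2(H)\leq\sigma_2(\nabla^2f)+(n-1)\sigma_1(H)$. Multiplying by $\psi_3$ and integrating by parts, we get
\[
\int_{B_3}\sigma_2(H)\leq C\int_{B_4}\big(1+\sigma_1(H)+\scal(g)\big)\leq CLV.\qedhere
\]
\end{proof}

By the co-area formula and Claim~\ref{claim:int},
\[
\int_1^2\int_{\Sigma_{j,s}}W\dv_{h_{j,s}}\,ds\leq C\int_UW\,|\nabla F_j|\dv_{\bar g}\leq CLV.
\]
Choose $s_j\in[1,2]$ for which the inner integral is at most $CLV$, and set $(\Sigma_j,h_j):=(\Sigma_{j,s_j},h_{j,s_j})$. Then (iv) follows from $W\geq1$ and Claim~\ref{claim:gauss}.
\end{proof}

\section{Ricci flow on closed manifolds}\label{sec:flow}

In this section $\Sigma$ is a closed connected manifold of even dimension $n\geq4$. The Ricci flow on $\Sigma$ preserves $\secC\geq0$ by \cite{BS}. We need two further results.

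\begin{thm}[{\cite[Theorem 2]{BCW}}]\label{thm:BCW}
Given $v_0>0$, there are $\tau,C_*>0$, depending only on $n$ and $v_0$, with the following property. Suppose that all unit balls of $(\Sigma,h)$ have volume at least $v_0$ and that $\secC(h)\geq-\e$ for some $\e\in[0,1]$. Then the Ricci flow starting from $h$ exists on $[0,\tau]$ and satisfies $\secC\geq-C_*\e$ and $|\Rm|\leq C_*/t$.
\end{thm}

\begin{thm}[{\cite[Corollary 2]{Bre}}, extending \cite{Ham}]\label{thm:harnack}
Along a Ricci flow on $\Sigma\times[0,T]$ with $\secC\geq0$, we have for every $t>0$ and every tangent vector $v$
\[
\partial_t\scal+t^{-1}\scal+2\langle\nabla\scal,v\rangle+2\Ric(v,v)\geq0 .
\]
\end{thm}

\subsection{Volume and total scalar curvature}

\begin{lma}\label{lma:evo}
Let $h(t)$ be a Ricci flow on $\Sigma\times[0,T]$ with $\mathrm{sec}\geq-\kappa$, where $\kappa\geq0$. Put $a:=n^2\kappa$ and
\[
V(t):=\Vol(h(t)),\qquad Q(t):=\int_\Sigma(\scal+2a)\dv_{h(t)}.
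\]
Then $h(t)\leq e^{2at}h(0)$, $\;-Q\leq V'\leq aV$, and $0\leq Q(t)\leq e^{(n+2)at}Q(0)$.
\end{lma}

\begin{proof}
Let $G:=\frac12\scal\cdot h-\Ric$. For an orthonormal basis $\{e_i\}$ we have $G(e_1,e_1)=\sum_{2\leq i<l}\mathrm{sec}(e_i,e_l)$. Hence $G\geq-ah$, and also $\Ric\geq-ah$ and $\scal\geq-a$. This gives the bound on $h(t)$, the bounds on $V'=-\int_\Sigma\scal$, and $Q\geq aV\geq0$. Moreover,
\[
0\leq2\langle\Ric+ah,G+ah\rangle=\scal^2-2|\Ric|^2+na(\scal+2a).
\]
Since $\partial_t\scal=\Delta\scal+2|\Ric|^2$, it follows that
\[
Q'=\int_\Sigma\big(2|\Ric|^2-\scal^2\big)+2aV'\leq naQ+2a^2V\leq(n+2)aQ.\qedhere
\]
\end{proof}

\subsection{A lower volume bound}
The next estimate is the heart of the proof.

\begin{prop}\label{prop:closed}
Let $D,\lambda>0$. Suppose that $\chi(\Sigma)\neq0$ and that $h$ is a metric on $\Sigma$ with
\[
\secC(h)\geq0,\qquad\diam(h)\leq D,\qquad\fint_\Sigma\scal(h)\dv_h\leq\lambda.
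\]
Then $\Vol(h)\geq c\,\big(\lambda e^{\lambda D^2}\big)^{-n/2}$.
\end{prop}

\begin{proof}
Let $h(t)$, $t\in[0,T)$, be the maximal Ricci flow starting from $h$, and put $s:=1/(2\lambda)$. Lemma~\ref{lma:evo} with $\kappa=0$ shows that for $t\in[0,T)$ with $t\leq s$,
\begin{equation}\label{eqn:half}
h(t)\leq h,\qquad Q(t)\leq\lambda V(0),\qquad V(t)\geq\tfrac12V(0).
\end{equation}
By volume comparison, the unit balls of these metrics $h(t)$ have a positive lower volume bound independent of $t$. Theorem~\ref{thm:BCW} then continues the flow past each such $t$ for a time independent of $t$. Hence $T>s$.

By \eqref{eqn:half} there is a point $z$ with $\scal(z,s)\leq2\lambda$. Given $x\in\Sigma$, let $\gamma:[s/2,s]\to\Sigma$ be a minimizing $h$-geodesic from $x$ to $z$, so that $|\gamma'|_{h(t)}\leq2D/s$. Apply Theorem~\ref{thm:harnack} with $v=\gamma'/2$, and use $2\Ric\leq\scal\cdot h(t)$, which holds since $G\geq0$. For $\phi(t):=t\,\scal(\gamma(t),t)$ this gives
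\[
\phi'\geq-\frac t2\Ric(\gamma',\gamma')\geq-\frac{D^2}{s^2}\,\phi .
\]
Integrating over $[s/2,s]$, we obtain
\[
\scal(x,s/2)\leq2e^{D^2/(2s)}\scal(z,s)\leq4\lambda e^{\lambda D^2}.
\]
As $\mathrm{sec}\geq0$, we have $|\Rm|\leq C\,\scal$. The Chern--Gauss--Bonnet formula at time $s/2$ now yields
\[
1\leq|\chi(\Sigma)|\leq C\int_\Sigma|\Rm|^{n/2}\dv_{h(s/2)}\leq C\big(\lambda e^{\lambda D^2}\big)^{n/2}\Vol(h).\qedhere
\]
\end{proof}

\begin{rem}
Simple connectivity cannot replace the hypothesis on $\chi$, as the collapsing Berger metrics on $\mathbb{S}^3$, or their products, show. This is why we work in even dimensions.
\end{rem}

The hypersurfaces of Section~\ref{sec:hyper} are only almost non-negatively curved, so we need a limiting version.

\begin{prop}\label{prop:almost}
Let $D,\lambda>0$. Suppose that $(\Sigma_j^n,h_j)$ are closed and connected, that $\chi(\Sigma_j)\neq0$, and that
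\[
\secC(h_j)\geq-\e_j\to0,\qquad\diam(h_j)\leq D,\qquad\fint_{\Sigma_j}\scal(h_j)\dv_{h_j}\leq\lambda.
\]
If $\Vol(h_j)\to v>0$, then $v\geq c\,\big(2\lambda e^{2\lambda D^2}\big)^{-n/2}$.
\end{prop}

\begin{proof}
By volume comparison, Theorem~\ref{thm:BCW} applies to all large $j$ with the same constants. It gives flows $h_j(t)$ on $[0,\tau]$ with $\secC\geq-C_*\e_j$ and $|\Rm|\leq C_*/t$. We may assume $\tau\leq1/(2\lambda)$. By Lemma~\ref{lma:evo}, as $j\to+\infty$ we have $Q_j(t)\leq\lambda v+o(1)$ uniformly on $[0,\tau]$, and
\[
\tfrac12v-o(1)\leq V_j(\tau)\leq v+o(1),\qquad\diam(h_j(\tau))\leq D+o(1).
\]
Shi's estimates \cite{Shi} bound all derivatives of the curvature of $h_j(\tau)$. By the Cheeger--Gromov compactness theorem, a subsequence of $(\Sigma_j,h_j(\tau))$ converges smoothly to a closed manifold diffeomorphic to its terms. The limit has $\secC\geq0$, diameter at most $D$, average scalar curvature at most $2\lambda$, and volume at most $v$. Apply Proposition~\ref{prop:closed} to it.
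\end{proof}

\section{Volume non-collapsing}

Combining the last two sections bounds the volume at each large scale in terms of the average curvature at that scale.

\begin{thm}\label{thm:scale}
Let $g$ be a complete metric on $\R^n$ with $\secC\geq0$, where $n\geq4$ is even, and let $p\in\R^n$. Then for all sufficiently large $r$,
\[
\Vol_g(p,r)\geq e^{-C(1+k_g(p,r))}\,r^n .
\]
\end{thm}

\begin{proof}
The metric $(5/r)^2g$ has Busemann function $(5/r)b$. By Lemma~\ref{lma:buse}, it satisfies \eqref{eqn:scale} when $r$ is large. Fix such an $r$ and apply Proposition~\ref{prop:hyper} to this metric, for which
\[
V=(5/r)^n\Vol_g(p,r),\qquad L=1+\tfrac1{25}k_g(p,r).
\]
Along a subsequence, $\Vol(h_j)\to v\in[cV,CLV]$. The hypotheses of Proposition~\ref{prop:almost} hold with $D=C$ and $\lambda=CL$. Since $L\geq1$, we get $CLV\geq v\geq e^{-CL}$. After enlarging $C$, this is the assertion.
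\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:CL}]
By Proposition~\ref{prop:top}, $\tilde M$ is diffeomorphic to $\R^n$. Choose $m\in\{3,4\}$ so that $n+m$ is even. Let $\hat g$ be the product metric on $\tilde M\times\R^m$, and let $p:=(\tilde x_0,0)$, where $\tilde x_0$ lies over $x_0$. Then $\secC(\hat g)\geq0$, and Lemma~\ref{lma:k} gives $k_{\hat g}(p,r)\leq Ck_g(x_0,r)$. By Theorem~\ref{thm:scale}, for all large $r$,
\[
\omega_mr^m\,\Vol_{\tilde g}(\tilde x_0,r)\geq\Vol_{\hat g}(p,r)\geq e^{-C(1+k_g(x_0,r))}\,r^{n+m}.
\]
Divide by $r^{n+m}$ and let $r\to+\infty$ along a sequence with $k_g(x_0,r)\to\Lambda$. This gives $\AVR(\tilde g)\geq e^{-C(1+\Lambda)}$ and proves Theorem~\ref{thm:main}, which contains Theorem~\ref{thm:CL}.
\end{proof}

\end{document}
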